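\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Combinatorial optimization with weak 2-joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give combinatorial $O(n^4)$-time algorithms that find a maximum weighted stable set, a maximum weighted clique and an optimal weighted coloring in any induced subgraph of a Berge graph with no balanced skew partition. The larger graph is not part of the input. The previous bounds were $O(n^5)$ for stable sets and cliques and $O(n^7)$ for unweighted coloring, and they required the input itself to have no balanced skew partition. Our algorithms rest on a relaxation of 2-joins that survives vertex deletion, and on blocks of decomposition that are induced subgraphs.
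\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ is the number of vertices. A \emph{hole} is a chordless cycle on at least four vertices. A graph is \emph{Berge} if neither it nor its complement has a hole of odd length. By the Strong Perfect Graph Theorem~\cite{CRST}, the Berge graphs are exactly the perfect graphs. A \emph{skew partition} of $G$ is a partition $(U,W)$ of $V(G)$ such that $G[U]$ and $\overline G[W]$ are both disconnected. It is \emph{balanced} if there is no induced path of odd length at least~3 in $G$ with ends in $W$ and interior in $U$, and none in $\overline G$ with ends in $U$ and interior in $W$.

\subsection{Optimization with decomposition}

Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS} solved the stable set, clique and coloring problems for perfect graphs with the ellipsoid method. It is not known how to solve them with the decomposition theorem of~\cite{CRST}, and the obstacle is the balanced skew partition.

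Trotignon and Vu\v skovi\'c~\cite{TV} showed how to optimize along 2-joins. For Berge graphs with no balanced skew partition, no homogeneous pair and no connected non-path 2-join in the complement, they find maximum weighted stable sets and cliques in time $O(n^6)$ and an optimal coloring in time $O(n^7)$. Chudnovsky, Trotignon, Trunck and Vu\v skovi\'c~\cite{CTTV} removed the last two hypotheses and lowered the first bound to $O(n^5)$. To our knowledge these are the best bounds for combinatorial algorithms on this class.

Deleting a vertex may create a balanced skew partition, so the class of~\cite{CTTV} is not hereditary. It does not even contain the path on four vertices. Let
\[
\cC=\{\text{induced subgraphs of Berge graphs with no balanced skew partition}\}.
\]
This class is hereditary and closed under complementation. To run the algorithm of~\cite{CTTV} on a graph of $\cC$, one would have to find a small supergraph with no balanced skew partition. Optimization over $\cC$ is among the open questions at the end of~\cite{CTTV}.

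Ahmadi, Kothari and Tang~\cite{AKT} recently gave a polynomial algorithm for the unweighted problems in all perfect graphs. It counts weighted walks, and can be viewed as a multiplicative weights method for a variant of the semidefinite program for the theta function. Its certificate for the absence of a $k$-clique already involves walks of length $\Omega(k^2n^2)$. That work covers more graphs than ours, but it does not provide the bounds below.

The paper~\cite{TV} also treats even-hole-free graphs with no star cutset. Le~\cite{Le} has since proved that they have bounded rank-width, and we do not return to them.

\subsection{Our results}

Theorems~\ref{t:main} and~\ref{t:color} give the last line of the following table.

\begin{center}
\begin{tabular}{llll}
 & Input & Stable set, clique & Coloring\\\hline
\cite{TV} & Berge, three decompositions excluded & $O(n^6)$ & $O(n^7)$\\
\cite{CTTV} & Berge, no balanced skew partition & $O(n^5)$ & $O(n^7)$\\
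Here & any graph of $\cC$ & $O(n^4)$ & $O(n^4)$, weighted
\end{tabular}
\end{center}

More precisely, after a preprocessing in time $O(n^4)$, each new weight function is handled in time $O(n^3)$. Weights are non-negative integers. They are only added, subtracted and compared, and each such operation counts as one step. We assume that the input is in $\cC$ and do not recognize this class. No attempt is made to keep constants small.

The proof has three ingredients. First, a side of a decomposition can be replaced by a reweighted induced subgraph of itself. Second, a graph of $\cC$ in which all inherited decompositions have degenerated has one of five simple forms. Third, all inherited decompositions are described by $O(n^2)$ digraphs that are computed once, so the search never restarts after a reduction.

Several tools come from earlier work. The four numbers attached to a side, and the inequalities between them, are from~\cite{TV}. Other replacement gadgets for stable sets appear in~\cite{CGP}, and other relaxations of 2-joins in~\cite{LT}. The decomposition theorem and the idea of making several recursive calls on the smaller side are from~\cite{CTTV}. Detecting a 2-join by forcing from four vertices goes back to~\cite{CC}, and a quadratic list of such quadruples was used in~\cite{CHTV} to find a single 2-join. The reduction from coloring to stable sets and cliques is essentially that of~\cite{GLS}.

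\subsection{Outline of the paper}

Section~\ref{s:dec} states the decomposition theorem and defines weak 2-joins. Section~\ref{s:stable} constructs the blocks. Section~\ref{s:term} solves the problem in the graphs where the decomposition stops. Section~\ref{s:class} introduces a class suited to recursion and proves that it contains $\cC$. Section~\ref{s:find} explains how to find weak 2-joins. Sections~\ref{s:tree} and~\ref{s:opt} assemble the algorithms.

\section{Decomposition theorems}\label{s:dec}

\subsection{Decomposition of Berge trigraphs}

Trigraphs~\cite{Chud} are needed only in the proof of Lemma~\ref{l:structure}. In a \emph{trigraph}, each pair of vertices is a \emph{strong edge}, a \emph{strong antiedge} or a \emph{switchable pair}. Two vertices are \emph{adjacent} unless they form a strong antiedge, and \emph{antiadjacent} unless they form a strong edge. Complementation exchanges strong edges and strong antiedges. The \emph{full realization} is the graph of adjacent pairs. \emph{Components} are taken in the full realization, and \emph{anticomponents} are components of the complement.

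A trigraph is \emph{basic} if it or its complement is of one of the following kinds.
\begin{itemize}
\item \emph{Bipartite}: its full realization is bipartite.
\item \emph{Line}: its full realization is the line graph of a bipartite graph, and no triangle of this realization contains a switchable pair.
\item \emph{Doubled}: its vertex set has a partition $(P,Q)$ such that the components of $P$ and the anticomponents of $Q$ have at most two vertices, and no switchable pair meets both $P$ and $Q$. Moreover, between a component of $P$ and an anticomponent of $Q$, every vertex is incident with at most one strong edge and at most one strong antiedge.
\end{itemize}
The complement of a doubled trigraph is doubled.

Consider a partition $(Y_1,Y_2)$ of a trigraph, with each $Y_i$ partitioned into $A_i,B_i,C_i$ and $A_i,B_i\neq\emptyset$. For our purposes it is a \emph{2-join} if the pairs between $A_1$ and $A_2$ and between $B_1$ and $B_2$ are strong edges, and all other pairs between $Y_1$ and $Y_2$ are strong antiedges. A \emph{block} is obtained by replacing $Y_i$ with a \emph{marker}. The marker has two \emph{ends} $a$ and $b$, joined by strong edges to $A_{3-i}$ and to $B_{3-i}$ respectively. In the \emph{odd block}, $ab$ is switchable. In the \emph{even block}, the marker has a third vertex $c$, and $ac,cb$ are switchable. All other new pairs are strong antiedges.

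\begin{theorem}[Chudnovsky, Trotignon, Trunck and Vu\v skovi\'c~\cite{CTTV}]\label{t:cttv}
There is a class $\mathcal F_0$ of trigraphs, closed under complementation and containing all Berge graphs with no balanced skew partition, with the following property. If $T\in\mathcal F_0$ is not basic, then $T$ or $\overline T$ has a 2-join with $|Y_1|,|Y_2|\ge4$ such that either
\begin{enumerate}
\item both odd blocks are in $\mathcal F_0$; or
\item both even blocks are in $\mathcal F_0$, and for $i=1,2$ we have $C_i\ne\emptyset$ and all pairs between $A_i$ and $B_i$ are strong antiedges.
\end{enumerate}
\end{theorem}

Here $\mathcal F_0$ consists of the members of the class $\mathcal F$ of~\cite{CTTV} with no balanced skew partition. The statement combines results from Sections 2--4 of~\cite{CTTV}, which are collected in~\cite[Section~3]{LT}. The extra conditions in (ii) hold because paths from $A_i$ to $B_i$ through $C_i$ then exist and all have even length.

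\subsection{Weak 2-joins}

Let $G$ be a graph with vertex set $V$, and let $X\subseteq V$. The \emph{trace} of $x\in X$ is $N(x)\sm X$. We call $X$ a \emph{side} if its vertices have at most two traces other than $\emptyset$ and $V\sm X$. A side $X\ne V$ is partitioned into its \emph{classes} $(A,B,C,F)$, some of which may be empty. The vertices of $C$ have trace $\emptyset$, those of $F$ have trace $V\sm X$, and $A,B$ correspond to the two other traces. An \emph{$A$--$B$ path} is an induced path from $A$ to $B$ with interior in $C$. The side is \emph{uniform} if all $A$--$B$ paths have the same parity.

A partition $(X_1,X_2)$ of $V$, with possibly an empty part, is a \emph{weak 2-join} if the vertices can be labeled $\mathsf A,\mathsf B,\mathsf C,\mathsf F$ so that for all $u\in X_1$ and $v\in X_2$:
\begin{itemize}
\item the labels of $u$ and $v$ are not $\mathsf C$ and $\mathsf F$, in either order;
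\item $uv$ is an edge if and only if one of the two labels is $\mathsf F$, or both are $\mathsf A$, or both are $\mathsf B$.
\end{itemize}
Both parts are then sides. A weak 2-join restricts to a weak 2-join of every induced subgraph. It is also a weak 2-join of $\overline G$: exchange $\mathsf C$ and $\mathsf F$ everywhere, and $\mathsf A$ and $\mathsf B$ in $X_2$.

The \emph{rank} of a partition is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between its parts. A \emph{weak 1-join} is a partition into two sets of size at least~2 that has rank at most~1 in $G$ or in $\overline G$. Each of its parts is a side for which $A$ or $B$ is empty. If $n\ge4$ and $G$ or $\overline G$ is disconnected, there is a weak 1-join.

\begin{lemma}\label{l:rank}
A weak 2-join has rank at most 2 in $G$ or in $\overline G$.
\end{lemma}
\begin{proof}
If the label $\mathsf F$ is not used, each part has at most two non-empty traces. If $\mathsf C$ is not used, the same holds in $\overline G$. If both are used, they occur in the same part and only there, so the other part has at most two traces.
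\end{proof}

A \emph{flat path} is an induced path whose interior vertices have degree~2 in $G$; we put no condition on its ends. A set is \emph{small} if it has at most three vertices or induces a flat path. A weak 2-join is \emph{large} if neither part is small. A side $X\neq V$ is \emph{trivial} if $F=\emptyset$ and, up to exchanging $A$ and $B$, one of the following holds:
\begin{itemize}
\item $C=\emptyset$ and $|A|,|B|\le1$;
\item $G[X]$ is an $A$--$B$ path of length at least 2;
\item $X$ is a \emph{triple}: $C=\emptyset$, $|A|=2$, $|B|=1$, there is exactly one edge between $A$ and $B$, and some vertex outside $X$ has no neighbor in $X$.
\end{itemize}
Trivial sides are small. A vertex is \emph{simplicial} if its neighborhood is a clique, possibly empty. A graph is \emph{clean} if it has no simplicial vertex and no weak 1-join, and all its small sides are trivial. A non-empty clean graph has minimum degree at least~2, and it and its complement are connected.

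\begin{lemma}\label{l:subsmall}
In a clean graph, a side contained in a small set is small.
\end{lemma}
\begin{proof}
Let $X$ be such a side with $|X|\ge4$, and let $P$ be a minimal flat path containing $X$. Its ends $p,p'$ are in $X$. Since $V(P)$ is a small side, it is trivial. So the neighborhoods of $p$ and $p'$ in $V\sm V(P)$ are distinct, non-empty and different from $V\sm V(P)$. The other vertices of $X$ have no neighbor in $V\sm V(P)$. As $X$ is a side, their traces with respect to $X$ must be empty. Hence every interior vertex of $P$ that is in $X$ has both its neighbors in $X$, and $X=V(P)$.
\end{proof}

\begin{lemma}\label{l:uniform}
In a clean Berge graph, both parts of a large weak 2-join $(X_1,X_2)$ are uniform.
\end{lemma}
\begin{proof}
Let $(A,B,C,F)$ be the classes of $X_1$. We may assume that $A,B,C$ are non-empty. Up to symmetry their vertices are labeled $\mathsf A,\mathsf B,\mathsf C$ respectively. So no vertex of $X_2$ is labeled $\mathsf F$. The traces $A_2,B_2$ of $A,B$ are therefore disjoint, and the other vertices of $X_2$ have no neighbor in $X_1$.

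If $G[X_2]$ contains a path from $A_2$ to $B_2$, a shortest one forms a hole with every $A$--$B$ path, and $X_1$ is uniform. Otherwise $X_2$ is the disjoint union of two sets with no edge between them, one containing $A_2$ and the other $B_2$. One of them has at least two vertices, and its vertices have only one non-empty trace. This gives a weak 1-join, a contradiction.
\end{proof}

\section{Keeping track of stable sets}\label{s:stable}

A \emph{query} to a graph gives a weight function and asks for a stable set of maximum weight. A query to an induced subgraph is simulated with zero weights. We write $\alpha(X)$ for the maximum weight of a stable subset of $X$. For a side with classes $(A,B,C,F)$, put
\[
a=\alpha(A\cup C),\quad b=\alpha(B\cup C),\quad c=\alpha(C),\quad d=\alpha(A\cup B\cup C).
\]
Its \emph{profile} is $(x,y,z)=(a-c,b-c,d-c)$. Clearly $0\le x,y\le z$. The next lemma is \cite[Lemmas 6.3 and 6.4]{TV}. We repeat the argument since our sides are more general.

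\begin{lemma}\label{l:ineq}
If no $A$--$B$ path has odd length, then $x+y\le z$. If none has even length, then $z\le x+y$.
\end{lemma}
\begin{proof}
Take stable sets $S,S'$ that realize $a,b$ in the first case and $d,c$ in the second. No component of the bipartite graph $G[S\triangle S']$ meets both $A$ and $B$, for it would contain an $A$--$B$ path of the excluded parity. Exchange $S$ and $S'$ on the components that meet $B$. In the first case we obtain stable subsets of $A\cup B\cup C$ and of $C$, so $a+b\le d+c$. In the second case we obtain stable subsets of $A\cup C$ and of $B\cup C$, so $d+c\le a+b$.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $Z\ne V$ be a uniform side of $G$ with classes $(A,B,C,F)$. In time $O(n^2)$ one can find $R\subseteq Z$ such that:
\begin{enumerate}
\item $R$ has at most three vertices or is an $A$--$B$ path, and $R\neq Z$ unless $Z$ is trivial;
\item any query to $G$ can be answered with five queries to $G[Z]$, one query to $G'=G\sm(Z\sm R)$, and $O(n)$ further steps.
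\end{enumerate}
If $R$ is a path of length at least 2, then (ii) remains true when this path is replaced in $G'$ by any path of length at least 2 and of the same parity.
\end{lemma}
\begin{proof}
The five queries give stable sets that realize $a,b,c,d$ and $\alpha(Z)$. We now choose $R$ and its new weights. The set $R$ depends only on the graph. The profile of $R$ is computed with the classes $R\cap A$, $R\cap B$, $R\cap C$.

\emph{Case 1: $A$ or $B$ is empty}, say $B$. Let $R$ be one vertex of $A$ with weight $x$, or $R=\emptyset$ if $A$ is empty too.

\emph{Case 2: $A,B\neq\emptyset$ and there is no $A$--$B$ path.} Then $z=x+y$ by Lemma~\ref{l:ineq}. Take one vertex of $A$ with weight $x$ and one of $B$ with weight $y$.

\emph{Case 3: there is an edge between $A$ and $B$, and either $A$ is complete to $B$ or every vertex outside $Z$ has a neighbor in $A\cup B$.} Take the ends of such an edge, with weights $x$ and $y$. The profile of $R$ is $(x,y,\max(x,y))$. It equals $(x,y,z)$ when $A$ is complete to $B$.

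\emph{Case 4: there is an edge between $A$ and $B$, and Case 3 does not apply.} Then $z\le x+y$ by Lemma~\ref{l:ineq}. Up to symmetry, some $b_1\in B$ has a neighbor $a_1$ and a non-neighbor $a_1'$ in $A$. Take these three vertices. Give weight $y$ to $b_1$ and $z-y$ to $a_1'$. Give $a_1$ weight $x$ if it is adjacent to $a_1'$, and weight $x+y-z$ otherwise. In both situations the profile is $(x,y,z)$.

\emph{Case 5: a shortest $A$--$B$ path has length $\ell\ge2$.} Let $R$ be this path. Give its interior vertices weight $t=|x+y-z|$. The interior then has stability number $c'=\lfloor \ell/2\rfloor t$.

If $\ell$ is odd, then $t=x+y-z$, and we give the ends weights $x$ and $y$. The best stable sets that contain only the first end, only the second end, or both have weights $c'+x$, $c'+y$ and $c'+x+y-t$. If $\ell$ is even, then $t=z-x-y$, and we give the ends weights $x+t$ and $y+t$. The three values are then $c'+x$, $c'+y$ and $c'+x+y+t$. Either way the profile is $(x,y,z)$, and only the parity of $\ell$ was used.

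Item (i) is clear in every case. For a stable set $S\subseteq V\sm Z$, let $f(S)$ be the maximum weight of a stable subset of $Z$ with no neighbor in $S$. Define $f'(S)$ in the same way in $R$, with the new weights. If $S\ne\emptyset$, the vertices of $Z$ with no neighbor in $S$ form one of the sets $C$, $A\cup C$, $B\cup C$, $A\cup B\cup C$. The last possibility does not occur under the second alternative of Case~3. Hence there is a constant $\kappa$ such that $f(S)=f'(S)+\kappa$ for all $S\ne\emptyset$, and $f(\emptyset)\ge f'(\emptyset)+\kappa$.

Let $S$ be the part outside $R$ of an optimal stable set of $G'$. Extend $S$ optimally into $Z$, using one of the five sets found. For every non-empty stable set $S^*\subseteq V\sm Z$,
\[
w(S)+f(S)\ \ge\ w(S)+f'(S)+\kappa\ \ge\ w(S^*)+f'(S^*)+\kappa\ =\ w(S^*)+f(S^*).
\]
So the heavier of this extension and of the set realizing $\alpha(Z)$ is optimal in $G$.
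\end{proof}

Passing from $G$ to $G'$ is called \emph{reducing} $Z$. We also need two standard transformations. The first is the step used by Frank~\cite{Frank} for chordal graphs.

\begin{lemma}\label{l:local}
In each of the following situations, a query to $G$ can be answered with one query to $G'$ and $O(n)$ further steps:
\begin{enumerate}
\item $v$ is simplicial and $G'=G\sm v$;
\item $u\ne v$, $N(u)\sm\{v\}\subseteq N(v)$, and $G'$ arises from $G$ by adding or deleting the edge $uv$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace $w(u)$ by $\max(0,w(u)-w(v))$ for all $u\in N(v)$. Every stable set loses at most $w(v)$. Take an optimal stable set of $G'$ with no vertex of weight zero, and add $v$ if it misses $N(v)$. This regains $w(v)$.

For (ii), when $uv$ is absent, a stable set containing $v$ may be assumed to contain $u$. So adding the edge and increasing $w(v)$ by $w(u)$ gives an equivalent problem. When $uv$ is present, $v$ can always be traded for $u$. So we may first raise $w(v)$ to $w(u)$ if it is smaller, and then apply the inverse transformation.
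\end{proof}

\section{Extensions of basic classes}\label{s:term}

An edge $uv$ is \emph{dominated} if one of $N[u],N[v]$ contains the other. Two non-adjacent vertices $u,v$ are \emph{near-twins} if $N(v)=N(u)\cup\{x\}$ for some $x\notin N(u)$ with no neighbor in $N(u)$. A \emph{diamond} is $K_4$ minus an edge. A graph $G$ is \emph{terminal} if it satisfies one of the following.
\begin{description}
\item[(T1)] The dominated edges form a matching, and deleting them leaves a bipartite graph.
\item[(T2)] The pairs of near-twins are disjoint, and adding them as edges gives a line graph.
\item[(T3)] $\overline G$ has no induced diamond.
\item[(T4)] The set $D$ of vertices of degree at least 3 contains at most $512(|D|+1)^2$ stable sets.
\item[(T5)] For some vertices $a,b$, the set $D=N(a)\cup N(b)$ contains at most $128|D|$ stable sets, and $G\sm D$ has maximum degree at most 2.
\end{description}
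In particular, a graph with at most nine vertices of degree at least~3 is terminal.

\begin{lemma}\label{l:term}
A terminal graph can be preprocessed in time $O(n^4)$ so that each query takes time $O(n^3)$.
\end{lemma}
\begin{proof}
Conditions (T1)--(T3) can be tested directly in time $O(n^4)$, using~\cite{Lehot} for line graphs and their roots. Stable sets can be listed by backtracking in time $O(n)$ each, and we stop listing when the allowed number is exceeded. So (T4) is tested in time $O(n^3)$, and (T5) in time $O(n^2)$ for each pair $a,b$.

In cases (T1) and (T2), apply Lemma~\ref{l:local}(ii) to each pair. The pairs are disjoint, so these changes do not interfere. What remains is a minimum cut problem or a weighted matching problem, solvable in time $O(n^3)$; see~\cite{Sch}.

In case (T3), each edge of $\overline G$ lies in a unique maximal clique of $\overline G$. So $G$ has $O(n^2)$ maximal stable sets, which we store and compare.

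In cases (T4) and (T5), store for each of the $O(n^2)$ stable sets $S\subseteq D$ the graph $G\sm(D\cup N(S))$. It is a disjoint union of paths and cycles, so the best extension of $S$ is found in time $O(n)$.
\end{proof}

\section{Staying in the class}\label{s:class}

Let $\cD$ be the class of Berge graphs $G$ such that, for every clean induced subgraph $G'$ of $G$, either $G'$ is terminal or some weak 2-join \emph{of $G$} restricts to a large weak 2-join of $G'$. Since weak 2-joins restrict to induced subgraphs, $\cD$ is hereditary.

\subsection{Induced subgraphs of graphs with no balanced skew partition}

\begin{lemma}\label{l:structure}
$\cC\subseteq\cD$.
\end{lemma}
\begin{proof}
It suffices to prove that a Berge graph $H$ with no balanced skew partition is in $\cD$. Let $G'$ be a clean induced subgraph of $H$ in which no weak 2-join of $H$ is large. We prove that $G'$ is terminal. We may assume that it has at least ten vertices.

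Starting from $T=H$, we repeatedly replace $T$ by a block given by Theorem~\ref{t:cttv}, complemented back if the 2-join is in $\overline T$. A switchable pair never crosses a 2-join. So $V(T)$ is always partitioned into \emph{pieces}, which are markers and single vertices of $H$, and pairs between different pieces are strong. We maintain a partition of $V(H)$ into \emph{bags} $V_M$, one for each piece $M$, and a map $\pi:V(H)\to V(T)\cup\{\bot,\top\}$. A single vertex is its own bag and its own image. A vertex in the bag of a marker is mapped to an end of this marker, to $\bot$ or to $\top$. We require the following.
\begin{description}
\item[(1)] If $\pi(u)\pi(v)$ is a strong edge of $T$, then $uv\in E(H)$. If it is a strong antiedge, then $uv\notin E(H)$.
\item[(2)] If $v\in V_M$ and $\pi(v)=\bot$, then $v$ has no neighbor outside $V_M$, and no vertex of $T\sm M$ is adjacent to both ends of $M$. If $\pi(v)=\top$, then $v$ is complete to $V(H)\sm V_M$, and no vertex of $T\sm M$ is antiadjacent to both ends of $M$.
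\item[(3)] $V_M\cap V(G')$ is small in $G'$.
\end{description}

Suppose that $T$ is not basic. Conditions (1) and (2) are invariant under complementing $H$ and $T$ and exchanging $\bot$ and $\top$. Also, $H$ and $\overline H$ have the same weak 2-joins. So it is enough to treat a 2-join $(Y_1,Y_2)$ of $T$.

Let $X_i$ be the union of the bags of the pieces in $Y_i$. Label $v\in X_i$ by $\mathsf A$, $\mathsf B$, $\mathsf C$ or $\mathsf F$ according as $\pi(v)$ is in $A_i$, $B_i$, $C_i\cup\{\bot\}$ or $\{\top\}$. By (2),
\begin{equation}\tag{$*$}
\text{if a vertex of $X_i$ is mapped to $\top$, then $C_{3-i}=\emptyset$ and no vertex of $X_{3-i}$ is mapped to $\bot$.}
\end{equation}
With (1) and (2), this shows that $(X_1,X_2)$ is a weak 2-join of $H$. So we may assume that $X_1\cap V(G')$ is small in $G'$. Replace $Y_1$ by a marker with ends $a,b$ and bag $X_1$. Map the vertices of $X_1$ labeled $\mathsf A,\mathsf B,\mathsf C,\mathsf F$ to $a,b,\bot,\top$ respectively.

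Condition (3) holds by this choice. Condition (1) is preserved, because $ab$ is strong only in an even block, and then all pairs between $A_1$ and $B_1$ are strong antiedges. The new marker satisfies (2) by $(*)$ and because $A_2\cap B_2=\emptyset$. For a marker in $Y_2$, note that $a$ and $b$ have the same adjacencies to $Y_2$ as vertices of $A_1$ and $B_1$. A third new vertex has no neighbor in $Y_2$. It exists only if $C_1\neq\emptyset$, and then no vertex of $X_2$ is mapped to $\top$. So (2) is preserved.

Each step decreases $|V(T)|$, so we reach a basic trigraph $T$. From now on $\pi$ is restricted to $V(G')$. A \emph{fiber} is the preimage of a vertex of $T$, and the \emph{ear} of a marker $M$ is $V_M\cap V(G')$.

Vertices of an ear with the same image have the same trace. So the ear is a side, and it is trivial by (3). In particular no vertex is mapped to $\top$. If an ear has at least two vertices, its classes $A,B$ are the fibers of the two ends, and its class $C$ consists of its vertices mapped to $\bot$. Thus the vertices mapped to $\bot$ are exactly the interior vertices of the ears that are paths of length at least~2, which we call \emph{path ears}. Every fiber has at most two vertices, and a fiber with two vertices lies in a triple. We call such a fiber a \emph{true pair} if it is an edge, and a \emph{false pair} otherwise.

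\medskip\noindent\textbf{Case 1:} $T$ is bipartite.

A vertex mapped to $\bot$ is in no triangle, so by (1) every triangle of $G'$ contains a true pair. True pairs are disjoint dominated edges. Suppose that another edge $uv$ satisfies $N[u]\subseteq N[v]$. Since $u$ is not simplicial, it has two non-adjacent neighbors, and each forms a triangle with $u$ and $v$. So one of them forms a true pair with $u$ and the other with $v$. These two fibers lie in different ears and are joined by the edge $uv$. They are therefore complete to each other, a contradiction.

Delete from each true pair the vertex with the smaller closed neighborhood. The remaining graph is Berge and has no triangle, so it is bipartite. Give each deleted vertex the color of its mate. This proves (T1).

\medskip\noindent\textbf{Case 2:} $T$ is a line trigraph.

Let the full realization be the line graph of a bipartite graph $J_0$. No triangle contains a switchable pair. So every marker is a path of $J_0$ with two or three edges, whose interior vertices have degree~2. Let $r,r'$ be the ends of this path. Replace the path according to the ear:
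\begin{itemize}
\item for a path on $k\ge2$ vertices, by a path with $k$ edges from $r$ to $r'$;
\item for a triple, by a path with two edges from $r$ to $r'$ and a pendant edge at the end corresponding to the fiber of size~2;
\item otherwise, by one pendant edge at $r$ or $r'$ for each vertex of the ear.
\end{itemize}
Also delete the edges that are single vertices outside $G'$, and call the result $J$. The ends of a three-vertex marker form a strong antiedge here, so by (1) no path was replaced by a shorter one. Hence $J$ is simple and has no triangle. Its line graph is $G'$ with the false pairs added as edges. A false pair consists of a pendant edge of $J$ and an edge that meets it and whose other end has degree~2.

Since $J$ has no triangle, every false pair is a pair of near-twins. To prove (T2) it remains to prove the converse. Suppose that $u,v$ are near-twins with $N(v)=N(u)\cup\{x\}$ and are not a false pair. Then $u,v$ are disjoint edges of $J$, and each neighbor of $u$ joins an end of $u$ to an end of $v$. As $u$ has degree at least~2, we get $N(u)=\{p,q\}$, where $u,p,v,q$ are the consecutive edges of a 4-cycle of $J$.

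The edge $x$ meets $v$, say at the common end $r$ of $v$ and $p$. Since $x$ is not adjacent to $p$ in $G'$, the two form a false pair, and $x$ is pendant. Now $x$ has a neighbor $v'\ne v$. This is an edge at $r$ that is not in $N(v)$, so $\{v,v'\}$ is a false pair and $v'$ is pendant. For the same reason there is no further edge at $r$. The other ends of $p$ and $v$ have degree~2. A further edge at the common end of $u$ and $q$ would be the pendant mate of $u$, and $q$ would be its only neighbor in $G'$, which is impossible. So $\{u,v,p,q,x,v'\}$ is a component of $G'$. But $G'$ is connected and has at least ten vertices, a contradiction.

\medskip\noindent\textbf{Case 3:} $\overline T$ is bipartite.

The set $D$ of (T4) contains no vertex mapped to $\bot$. Partition $V(T)$ into two strong cliques. By (1), a stable subset of $D$ meets the preimage of each clique within a single fiber. So there are at most $(2|D|+1)^2$ such sets, and (T4) holds.

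\medskip\noindent\textbf{Case 4:} $\overline T$ is a line trigraph.

The ends of a three-vertex marker form a strong edge of $T$. So by (1), path ears and triples belong to two-vertex markers $\{a,b\}$. If there is a path ear, then by (2) every other vertex is strongly adjacent in $\overline T$ to $a$ or $b$. In the root graph of $\overline T$, every edge is then incident with one of the two ends of the path formed by $a$ and $b$. Thus $\overline T$ is the union of two strong cliques, and Case~1 applies.

So assume that there is no path ear. There is no triple either. Indeed, an outside vertex with no neighbor in the triple would give a triangle of $\overline T$ containing $ab$. Hence $\pi$ is injective. By (1), $\overline{G'}$ is obtained from the line graph of a bipartite graph by deleting vertices, and edges that lie in no triangle. So (T3) holds.

\medskip\noindent\textbf{Case 5:} $T$ is doubled, with partition $(P,Q)$.

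Every marker has two vertices and is a component of $P$ or an anticomponent of $Q$. Each vertex of $Q$ is adjacent to exactly one vertex of every two-vertex component of $P$. Each vertex of $P$ is adjacent to exactly one vertex of every two-vertex anticomponent of $Q$.

If a marker $\{a,b\}\subseteq Q$ has a path ear, then $Q=\{a,b\}$ by (2). In that case $T$ is bipartite, one color class being $a$ together with the neighbors of $b$ in $P$. So assume that there is no such marker. Let $Q'$ be the set of vertices of $G'$ in the bags of the pieces of $Q$, and let $P'=V(G')\sm Q'$. The set $Q'$ is partitioned into sets of size at most~3 that are complete to each other. So it contains at most $1+7|Q'|$ stable sets. The graph $G'[P']$ has maximum degree at most~2.

Suppose that some component of $P$ has two non-empty fibers, and pick a vertex in each. The union $D$ of their neighborhoods consists of $Q'$ and at most four other vertices. It contains at most $16(1+7|Q'|)\le128|D|$ stable sets, so (T5) holds.

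Otherwise there is no path ear, and no triple in $P'$. There is no triple in $Q'$ either, since every vertex outside it would have a neighbor in it. So $\pi$ is injective. A vertex of $P'$ has no neighbor in $P'$ and at most one over each anticomponent of $Q$, so it is simplicial. Hence $P'=\emptyset$, and (T4) holds.
\end{proof}

\subsection{Shortening paths}

Lemma~\ref{l:reduce} may leave long paths, and these must be shortened before a recursive call. A \emph{run} is an induced path on at least 100 vertices, all of degree~2. To \emph{shorten} it, take six consecutive vertices, delete the middle two, and join their two neighbors. Different choices of the six vertices give the same graph, up to an isomorphism that fixes the vertices outside the run.

\begin{lemma}\label{l:shorten}
If $G\in\cD$ and $G^-$ is obtained by shortening a run $P$, then $G^-\in\cD$.
\end{lemma}
\begin{proof}
Holes through $P$ keep their parity, and complements of odd holes of length at least~7 avoid $P$. So $G^-$ is Berge. We make two observations about an arbitrary graph with a run $P$.

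First, shortening preserves being terminal. Vertices near the middle of $P$ are in no dominated edge and no pair of near-twins, and shortening preserves bipartite graphs and line graphs. This settles (T1) and (T2). A graph with a run does not satisfy (T3). In (T4) the graph induced by $D$ is unchanged. For (T5), shorten at six vertices outside $N[a]\cup N[b]$.

Second, let $X$ be a side. It has at most three non-empty traces, and a trace containing a vertex of $P$ is shared by at most two vertices. So at most six vertices of $P\cap X$ have a neighbor in $P\sm X$, and at most twelve edges of $P$ leave $X$. Hence $P$ has six consecutive vertices that are all in $X$ or all outside $X$. Shorten there. The edges leaving $X$ do not change. The part containing the six vertices keeps at least four, two of which have no neighbor in the other part. So this operation preserves sides, weak 1-joins and weak 2-joins. It does not change whether either part is small or whether $X$ is trivial.

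Now let $G''$ be a clean induced subgraph of $G^-$. It has minimum degree at least~2, so it contains all or none of the shortened path. Let $G'$ be the corresponding induced subgraph of $G$, containing all or none of $P$. It has no simplicial vertex, and by the second observation it is clean. If $G'$ is terminal, then so is $G''$. Otherwise some weak 2-join of $G$ is large in $G'$. By the second observation it yields a weak 2-join of $G^-$ that is large in $G''$.
\end{proof}

\section{Finding weak 2-joins}\label{s:find}

Let $\ell_1,\ell_2$ be maps from $V(G)$ to $\{\mathsf A,\mathsf B,\mathsf C,\mathsf F\}$. Their \emph{forcing digraph} has an arc from $u$ to $v\neq u$ when the definition of a weak 2-join would be violated by $u\in X_1$ labeled $\ell_1(u)$ and $v\in X_2$ labeled $\ell_2(v)$. A set is \emph{closed} in a digraph if no arc leaves it. A closed set of a forcing digraph forms a weak 2-join with its complement. The restriction of a forcing digraph to an induced subgraph is again a forcing digraph, and closed sets restrict to closed sets.

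\begin{lemma}\label{l:list}
The following task can be carried out.
\begin{description}
\item[Input:] A clean graph $G$.
\item[Output:] A list of $O(n^2)$ pairs $(\ell_1,\ell_2)$ such that, for every weak 2-join $(X_1,X_2)$ with $|X_1|,|X_2|\ge2$, the set $X_1$ is closed in one of their forcing digraphs.
\item[Running time:] $O(n^3)$.
\end{description}
\end{lemma}
\begin{proof}
Perform the following for both $G$ and $\overline G$. Let $M$ be the adjacency matrix over $\mathrm{GF}(2)$, and take a spanning tree. For each ordered pair $(q,p)$ forming an edge of the tree, let $\Gamma_{qp}$ be the digraph with an arc from $u$ to $v\ne u$ when $M(u,v)\ne M(u,p)M(q,v)$.

A closed set of $\Gamma_{qp}$ defines a partition of rank at most~1. As there is no weak 1-join, its size is $0$, $1$, $n-1$ or $n$. So $\Gamma_{qp}$ has a strong component with at least $n-2$ vertices. Select the arcs of an in-arborescence and of an out-arborescence of this component with a common root, and all arcs incident with the other vertices. These are $O(n)$ arcs, found in time $O(n^2)$, and every set that is not closed is left by one of them.

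For each selected arc $(q',p')$, list the $4^8$ pairs in which $\ell_1(u)$ is a function of $(M(u,p),M(u,p'))$ and $\ell_2(v)$ is a function of $(M(q,v),M(q',v))$.

Let $(X_1,X_2)$ be as in the statement. By Lemma~\ref{l:rank} and the absence of weak 1-joins, $M[X_1,X_2]$ has rank exactly~2 for one of the two choices of $M$. Some tree edge has $q\in X_1$ and $p\in X_2$. The set $X_1$ is not closed in $\Gamma_{qp}$, so some selected arc has $q'\in X_1$ and $p'\in X_2$. The submatrix with rows $q,q'$ and columns $p,p'$ has determinant $M(q',p')+M(q',p)M(q,p')=1$. So these rows span the row space of $M[X_1,X_2]$, and these columns span its column space.

It follows that vertices of $X_1$ with the same neighbors in $\{p,p'\}$ have the same trace, and likewise for $X_2$ and $\{q,q'\}$. The labels of the weak 2-join can be chosen so that vertices in the same part with the same trace have the same label. They then agree with one of the listed pairs.
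\end{proof}

\begin{lemma}\label{l:search}
The following task can be carried out.
\begin{description}
\item[Input:] A clean graph with at least ten vertices of degree at least 3, and a forcing digraph.
\item[Output:] A closed set $X$ such that $(X,V\sm X)$ is large, or the answer that there is none.
\item[Running time:] $O(n^2)$.
\end{description}
\end{lemma}
\begin{proof}
Smallness can be tested in time $O(n)$, since all but two vertices of a flat path have degree~2. Compute the strong components, and from them a chain $\emptyset=X_0\subset\dots\subset X_r=V$ of closed sets whose consecutive differences are the components. If some $(X_i,V\sm X_i)$ is large, return $X_i$.

Otherwise let $i$ be the last index with $X_i$ small. Then $i<r$ and $V\sm X_{i+1}$ is small. A small set has at most three vertices of degree at least~3. So the strong component $K=X_{i+1}\sm X_i$ is contained in no small set. Let $U$ be the set of vertices that cannot reach $K$, and let $W$ be the set of vertices that cannot be reached from $K$. Both $U$ and $V\sm W$ are closed. If $U$ is not small, return $U$. If $W$ is not small, return $V\sm W$.

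Suppose that both are small. A closed set $X$ avoids $K$ or contains $K$, so $X\subseteq U$ or $V\sm X\subseteq W$. By Lemma~\ref{l:subsmall}, $(X,V\sm X)$ is not large.
\end{proof}

\section{Constructing the decomposition tree}\label{s:tree}

Call a vertex \emph{active} if it or one of its neighbors has degree at least~3. Let $\mu(G)$ be the number of active vertices. Deleting vertices or shortening runs creates no active vertex.

A graph is \emph{compact} if it has no run and no component of maximum degree at most~2. In a compact graph, deleting the vertices of degree at least~3 leaves paths with at most 100 vertices, each containing an active vertex. So $n\le100\mu(G)$.

We make a graph compact by deleting its components of maximum degree at most~2 and shortening its runs. By Lemma~\ref{l:shorten} this preserves membership in $\cD$. It adds $O(n^2)$ steps to a query. Indeed, the deleted components are solved directly, and each shortening is handled by the last statement of Lemma~\ref{l:reduce}, applied to a side with six vertices.

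\begin{lemma}\label{l:clean}
Given a graph, one can in time $O(n^3)$ either verify that it is clean, or find a simplicial vertex, a weak 1-join, or a small side that is uniform and not trivial.
\end{lemma}
\begin{proof}
Simplicial vertices are found directly. Weak 1-joins are found by applying Cunningham's split algorithm~\cite{Cun} to $G$ and $\overline G$. For each pair of vertices, count the vertices adjacent to exactly one of them and those adjacent to neither. With these counts and the degrees, each set of size at most~3 is examined in constant time. There are $O(n^2)$ flat paths with at least four vertices, and each is examined in time $O(n)$.

A flat path is a uniform side. A side on at most three vertices that is not uniform is a triangle with a vertex in $C$, and this vertex is simplicial.
\end{proof}

To \emph{clean} a graph, apply Lemma~\ref{l:clean} repeatedly. Delete the simplicial vertex, or reduce the part of the weak 1-join with fewer active vertices, or reduce the small side. A part of a weak 1-join is uniform and not trivial, so every step deletes a vertex.

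\medskip\noindent\emph{Preprocessing of a graph of $\cD$.}
\begin{enumerate}
\item Make the graph compact. If $\mu<20$, stop: the graph has bounded size and queries are answered by enumeration.
\item Clean the graph, call the result $G_0$, and compute the list of Lemma~\ref{l:list} for $G_0$.
\item Consider each pair of the list once. Apply Lemma~\ref{l:search} to its forcing digraph, restricted to the current graph. If a large weak 2-join is found, reduce the part with fewer active vertices, clean the graph, and try the same pair again. Otherwise go to the next pair.
\item Apply Lemma~\ref{l:term} to the final graph.
\end{enumerate}
In steps (ii) and (iii), we jump to (iv) as soon as at most nine vertices have degree at least~3. Whenever a side $Z$ is reduced, the subgraph induced by $Z$ is preprocessed recursively. It is a \emph{child} of the graph being processed, and this defines the decomposition tree.

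All graphs in this process are in $\cD$. The reductions in step (iii) are allowed by Lemma~\ref{l:uniform}, and each of them deletes a vertex because trivial sides are small.

\begin{lemma}\label{l:final}
The graph reached in step (iv) is terminal.
\end{lemma}
\begin{proof}
This is clear after a jump. Otherwise the final graph $G'$ is a clean induced subgraph of $G_0\in\cD$. So it suffices to show that no weak 2-join $(X_1,X_2)$ of $G_0$ is large in $G'$.

We may assume $|X_1|,|X_2|\ge2$, so that $X_1$ is closed for some listed pair. When the algorithm left this pair, one of the two parts was small in the current graph. A set of size at most~3 stays small after deletions. Since $G'$ has minimum degree at least~2, it contains either all of a former flat path or none of its interior. So this part is still small in $G'$.
\end{proof}

\begin{lemma}\label{l:tree}
A graph of $\cD$ can be preprocessed in time $O(n^4)$ so that each query takes time $O(n^3)$.
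\end{lemma}
\begin{proof}
A query is answered by following the recorded operations, using Lemmas~\ref{l:reduce}, \ref{l:local}(i) and~\ref{l:term}. Each child receives five queries.

Consider a compact graph with $\mu$ active vertices, so that $n=O(\mu)$. There are at most $n$ reductions and deletions. So the preprocessing makes $O(n)$ calls to Lemma~\ref{l:clean} and $O(n^2)$ calls to Lemma~\ref{l:search}. We charge to the parent the cost of making its children compact, and the whole cost of the children of bounded size. Apart from the remaining recursive calls, the preprocessing then takes at most $\gamma\mu^4$ steps and a query at most $\gamma\mu^3$ steps, for some constant $\gamma$.

Suppose that, just before the $i$th reduction, the current graph has $\mu_i$ active vertices, of which $k_i$ lie in the side being reduced. The child has at most $k_i$ active vertices. The set $R$ that replaces the side has at most four active vertices in the new graph. So at most $\mu_i-k_i+4$ active vertices remain.

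Let $I=\{i:k_i\ge20\}$. Small sides have at most four active vertices, so $\mu_i\ge2k_i$ for $i\in I$. Such a reduction removes at least $0.8k_i$ active vertices. It therefore decreases the cube of the number of active vertices by at least
\[
(2k_i)^3-(1.2k_i)^3\ \ge\ 6k_i^3 .
\]
The number of active vertices never increases, so $\sum_{i\in I}k_i^3\le\mu^3/6$. It follows that $\sum_{i\in I}k_i^4\le\mu^4/6$ as well. By induction on $\mu$, a query takes at most
\[
\gamma\mu^3+5\sum_{i\in I}6\gamma k_i^3\ \le\ 6\gamma\mu^3
\]
steps, and the preprocessing takes at most $\gamma\mu^4+\sum_{i\in I}2\gamma k_i^4\le2\gamma\mu^4$ steps.
\end{proof}

Each new weight is at most the total weight of the graph in which it is computed, and the number of successive reweightings is polynomial in $n$. So all numbers have polynomial size.

\section{Optimization algorithms}\label{s:opt}

\begin{theorem}\label{t:main}
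There is a combinatorial algorithm for the following problem.
\begin{description}
\item[Input:] A weighted graph $G$ that is an induced subgraph of some Berge graph with no balanced skew partition.
\item[Output:] A maximum weighted stable set and a maximum weighted clique of $G$.
\item[Running time:] $O(n^4)$, and $O(n^3)$ for each further weight function on $G$.
\end{description}
\end{theorem}
\begin{proof}
Both $G$ and $\overline G$ are in $\cC$, hence in $\cD$ by Lemma~\ref{l:structure}. Apply Lemma~\ref{l:tree} to each.
\end{proof}

A \emph{weighted coloring} is an expression $w=\sum_j\lambda_j\mathbf 1_{S_j}$, where the $S_j$ are stable sets and the $\lambda_j$ are non-negative integers. It is \emph{optimal} if $\sum_j\lambda_j$ is minimum. For $w\equiv1$ this is ordinary coloring. By Lov\'asz's replication lemma~\cite{Lov}, in a perfect graph the minimum equals the maximum weight of a clique.

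The method below is that of~\cite{GLS}; see also~\cite[Chapter 67]{Sch}. A linear number of subroutine calls is quoted in~\cite{TV}, whereas the versions in~\cite{CTTV,AKT} start a new list of cliques for each color and allow a quadratic number. We need the linear bound with weights, so we prove it. The point is to keep one list throughout.

\begin{lemma}\label{l:gls}
An optimal weighted coloring of a perfect graph $G$, with at most $2n$ stable sets, can be computed with $O(n)$ queries to $G$ and $\overline G$ and $O(n^3)$ further steps.
\end{lemma}
\begin{proof}
We maintain the remaining weight $w$, the maximum weight $k$ of a clique, and a list of cliques of weight $k$ whose incidence vectors are linearly independent. Initially the list is one maximum weighted clique. While $k>0$, perform the following round.

In an optimal weighted coloring for $w$, every stable set used lies in the support of $w$ and meets every clique of weight $k$. So some stable set $S$ in the support of $w$ meets all listed cliques. We find one by a query in which each vertex of the support is weighted by the number of listed cliques containing it. A second query gives a maximum weighted clique $K$ of $G\sm S$. Put
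\[
\lambda=\min\Bigl(k-w(K),\ \min_{v\in S}w(v)\Bigr).
\]
Output $S$ with multiplicity $\lambda$, and replace $w$ by $w-\lambda\mathbf 1_S$ and $k$ by $k-\lambda$. Cliques meeting $S$ lose exactly $\lambda$, and the other cliques weigh at most $w(K)$. So $k$ is still the maximum weight of a clique, and the listed cliques still have weight $k$.

If no vertex of $S$ has reached weight zero, then $w(K)=k>0$, and we add $K$ to the list. The vector $w-k\mathbf 1_S$ is orthogonal to all cliques listed before, and its product with $\mathbf 1_K$ is $k$. So linear independence is preserved.

Each round thus shrinks the support or lengthens the list, and there are at most $2n$ rounds. At the end $w=0$. The multiplicities sum to the initial value of $k$, so the coloring is optimal.
\end{proof}

\begin{theorem}\label{t:color}
There is a combinatorial algorithm for the following problem.
\begin{description}
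\item[Input:] A weighted graph $G$ that is an induced subgraph of some Berge graph with no balanced skew partition.
\item[Output:] Optimal weighted colorings of $G$ and of $\overline G$.
\item[Running time:] $O(n^4)$.
\end{description}
\end{theorem}
\begin{proof}
Preprocess $G$ and $\overline G$ once, as in Theorem~\ref{t:main}. Lemma~\ref{l:gls} then needs $O(n)$ queries, each taking time $O(n^3)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKT} A.~A. Ahmadi, P.~K. Kothari and Y.~Tang. A polynomial-time algorithm for coloring perfect graphs based on walk counting. arXiv:2607.09309, 2026.
\bibitem{CHTV} P.~Charbit, M.~Habib, N.~Trotignon and K.~Vu\v skovi\'c. Detecting 2-joins faster. \emph{J. Discrete Algorithms} 17 (2012), 60--66.
\bibitem{Chud} M.~Chudnovsky. Berge trigraphs. \emph{J. Graph Theory} 53 (2006), 1--55.
\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164 (2006), 51--229.
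\bibitem{CTTV} M.~Chudnovsky, N.~Trotignon, T.~Trunck and K.~Vu\v skovi\'c. Coloring perfect graphs with no balanced skew-partitions. \emph{J. Combin. Theory Ser. B} 115 (2015), 26--65.
\bibitem{CGP} M.~Conforti, B.~Gerards and K.~Pashkovich. Stable sets and graphs with no even holes. arXiv:1306.5594.
\bibitem{CC} G.~Cornu\'ejols and W.~H. Cunningham. Compositions for perfect graphs. \emph{Discrete Math.} 55 (1985), 245--254.
\bibitem{Cun} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 214--228.
\bibitem{Frank} A.~Frank. Some polynomial algorithms for certain graphs and hypergraphs. In \emph{Proc. Fifth British Combinatorial Conference}, 1976, 211--226.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. Polynomial algorithms for perfect graphs. \emph{Ann. Discrete Math.} 21 (1984), 325--356.
\bibitem{LT} A.~Lagoutte and T.~Trunck. Clique-stable set separation in perfect graphs with no balanced skew-partitions. arXiv:1312.2730.
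\bibitem{Le} N.~K. Le. Coloring even-hole-free graphs with no star cutset. arXiv:1805.01948.
\bibitem{Lehot} P.~G.~H. Lehot. An optimal algorithm to detect a line graph and output its root graph. \emph{J. ACM} 21 (1974), 569--575.
\bibitem{Lov} L.~Lov\'asz. Normal hypergraphs and the perfect graph conjecture. \emph{Discrete Math.} 2 (1972), 253--267.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{TV} N.~Trotignon and K.~Vu\v skovi\'c. Combinatorial optimization with 2-joins. \emph{J. Combin. Theory Ser. B} 102 (2012), 153--185. arXiv:1309.1547.
\end{thebibliography}

\end{document}
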